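\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The LU--LC conjecture fails in every prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two stabilizer states are called LU-equivalent (LC-equivalent) if one is obtained from the other by local unitary (local Clifford) operators. The LU--LC conjecture, which says that these relations coincide, is known to be false for qubits. We prove that it is false for qudits of every prime dimension $p$. For odd $p$, the least number of qudits in a counterexample lies between $2p+2$ and $(p+1)(8\log_2p+25)$. If a party may hold several qudits, then eleven parties suffice for every $p$. In every characteristic, we also construct additive codes of length $11$ that are isotopic but not additively equivalent.
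\end{abstract}

Stabilizer states are described by subspaces over a finite field, and local Clifford operators act on these subspaces linearly. Entanglement, however, is defined up to arbitrary local unitary operators. The LU--LC conjecture \cite[Problem~28]{KW} asserted that the two classifications agree. After partial results \cite{VDD,GV}, it was disproved for qubits by Ji, Chen, Wei, and Ying \cite{JCWY}, who found an example on $27$ qubits by computer; structural explanations appeared in \cite{TG,CP}. Those constructions are specific to characteristic $2$, and we know of no earlier counterexample for an odd prime. When the parties hold several qudits each \cite{EKK}, the two classifications are known to agree for three parties \cite{BFG,LG}.

Coding theory has a parallel question, in which the local operators are permutations of the alphabet. Ball and Dixon \cite{BD} proved that equivalent linear codes are semilinearly equivalent and that equivalent additive MDS codes are additively equivalent. Their work leaves open the case of general additive codes. In this paper, we answer both questions in the negative, for all primes.

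Our construction resembles that of transitive latin hypercubes by Krotov and Potapov \cite{KP}. They twist a parity check by a quadratic function and cancel the derivatives of that function by shears, each acting on one coordinate. We use a twist and shears of a similar form, but we choose a quadratic function so that nonlinear local corrections cancel it while linear ones cannot. The corrections are the carries of addition modulo $p$. Related shears, by polynomials of degree $p$, were used for the Cayley isomorphism problem by Muzychuk \cite{Muz} and Somlai \cite{Som}.

Section~\ref{s:P} contains the definitions and a test for linear inequivalence. In Section~\ref{s:C}, we build two point--line configurations that do not lift modulo $p^2$. In Section~\ref{s:Q}, every such configuration is turned into a quadratic function (Lemma~\ref{l:Q}). This gives the additive codes of Section~\ref{s:A} (Theorem~\ref{th:codes}) and the counterexamples to the LU--LC conjecture of Section~\ref{s:LU} (Theorems~\ref{th:eleven} and~\ref{th:single}). In Section~\ref{s:pos}, we show that the conjecture holds for at most $2p+1$ qudits (Theorem~\ref{th:pos}), so the size of our example is optimal up to a factor $O(\log p)$ (Corollary~\ref{c:size}). The last section lists what remains open.

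\section{Preliminaries}\label{s:P}

Throughout, $p$ is a prime, $\F=\Z/p\Z$, and $\omega=e^{2\pi i/p}$. For a vector $v$ over $\F$, we write $|v|$ for its integer representative with entries in $\{0,\dots,p-1\}$.

\subsection{Additive codes and their twists}

An \emph{additive code} of length $n$ is a subspace $C$ of $E=E_1\oplus\dots\oplus E_n$, where the \emph{alphabets} $E_j$ are finite vector spaces over $\F$. Two codes are \emph{isotopic} if one is mapped onto the other by a tuple of bijections between the corresponding alphabets. They are \emph{additively equivalent} if this can be done by linear bijections, after a permutation of the coordinates.

For codes $C\le\bigoplus E_j$ and $C'\le\bigoplus E'_j$, let $H(C,C')$ be the space of tuples of linear maps $E_j\to E'_j$ that send $C$ into $C'$. Put $h(C,C')=\dim H(C,C')$ and $e(C)=h(C,C)$. Additively equivalent codes have the same value of $e$.

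Take codes $C\le E=\bigoplus E_j$ and $D\le F=\bigoplus F_j$ and a linear map $\tau:C\to F/D$. The corresponding \emph{twist} is the code
\[
 N_\tau=\{(c,f)\mid c\in C,\ f+D=\tau(c)\}
\]
with alphabets $E_j\oplus F_j$. We call $\tau$ \emph{local} if there are linear maps $\tau_j:E_j\to F_j$ such that $\tau(c)=(\tau_jc_j)_j+D$ for all $c\in C$. The next statement is a form of Miyata's splitting theorem \cite{Miy}.

\begin{proposition}\label{p:twist}
If $\tau$ is not local, then $e(N_\tau)<e(N_0)$.
\end{proposition}
\begin{proof}
Let $N'$ be any code of length $n$. Restriction to the spaces $F_j$ is a linear map $H(N_\tau,N')\to H(D,N')$ with kernel isomorphic to $H(C,N')$. Projection to the spaces $E_j$ is a linear map $H(N',N_\tau)\to H(N',C)$ with kernel isomorphic to $H(N',D)$. For $N'=C$, the second map is not onto, since a preimage of the identity would show that $\tau$ is local. Therefore,
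\[
 e(N_\tau)\le h(D,N_\tau)+h(C,N_\tau)<h(D,D)+h(D,C)+h(C,D)+h(C,C).
\]
The last sum is $e(N_0)$, because $N_0=C\oplus D$.
\end{proof}

\subsection{Stabilizer states}

Let $E_j=\F^{m_j}$ and $E=\bigoplus E_j$. The space $\mathbb C^E$, with basis $|v\rangle$, $v\in E$, describes $n$ parties, the $j$th of which holds $m_j$ \emph{qudits}. States are considered up to nonzero scalars. The \emph{Pauli operators} are
\[
 W(a,b)|v\rangle=\omega^{b\cdot v}|v+a\rangle,\qquad a,b\in E.
\]
For a state $\psi$, the pairs $(a,b)$ such that $\psi$ is an eigenvector of $W(a,b)$ form an additive code $L(\psi)$ with alphabets $E_j\oplus E_j$. This code is isotropic for the form $a\cdot b'-a'\cdot b$. If $\dim L(\psi)=\dim E$, then $\psi$ is a \emph{stabilizer state}.

A unitary operator is \emph{Clifford} if it conjugates Pauli operators to multiples of Pauli operators. Two states are \emph{LU-equivalent} if one is mapped to the other by an operator $U_1\otimes\dots\otimes U_n$, where $U_j$ is unitary on $\mathbb C^{E_j}$. They are \emph{LC-equivalent} if all $U_j$ can be chosen Clifford. We need the following standard facts; see \cite{HDD,Gross}.

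\begin{itemize}
\item[(S1)] A Clifford operator acts on the labels $(a,b)$ by an invertible linear map. For one qudit, every element of $\mathrm{SL}_2(\F)$ arises in this way, and the maps $|t\rangle\mapsto\omega^{\alpha t^2+\beta t}|\gamma t+\delta\rangle$, $\gamma\ne0$, are Clifford. A stabilizer state is determined by $L(\psi)$ up to a Pauli operator.
\item[(S2)] Let a set $I$ of parties hold $m$ qudits of a stabilizer state $\psi$, and let $L_I$ consist of the words of $L(\psi)$ that vanish outside $I$. The reduced density matrix is $\rho_I=p^{-m}\sum_{u\in L_I}c_uW(u|_I)$ with $|c_u|=1$, and its rank is $p^{m-\dim L_I}$. If $\dim L_I=m$, then $\psi$ is a product of stabilizer states on $I$ and on its complement.
\item[(S3)] For odd $p$, the stabilizer states are the states $\sum_v\omega^{q(v)}|v\rangle$, where $v$ runs over an affine subspace of $E$ and $q$ is a polynomial of degree at most $2$.
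\end{itemize}

Below, $x$ is a column and $y$ is a row over $\F$, both of length $s$. For an $s\times s$ matrix $A$, we regard $yAx$ as a quadratic function of the pair $(x,y)$.

\begin{proposition}\label{p:notLC}
Let $a_j$ be $m_j\times s$ matrices and $c_j$ be $s\times m_j$ matrices with $a_jc_j=0$. Put $\ell_j(x,y)=a_jx+(yc_j)^{\mathrm T}\in E_j$, and assume that $\ell=(\ell_1,\dots,\ell_n)$ is injective. Then
\[
 \psi_A=\sum_{x,y}\omega^{yAx}\,|\ell(x,y)\rangle
\]
is a stabilizer state. If $\tr A\ne0$, then $\psi_A$ is not LC-equivalent to $\psi_0$, even after a permutation of the parties.
\end{proposition}
\begin{proof}
For $u=(x,y)$ and $u'=(x',y')$, put $\beta(u,u')=y'Ax+yAx'$. If $b\cdot\ell(u')=\beta(u,u')$ for all $u'$, then $W(\ell(u),b)\psi_A=\omega^{-yAx}\psi_A$. There are $|E|$ such pairs $(\ell(u),b)$. So $\psi_A$ is a stabilizer state and $L(\psi_A)=N_\tau$, where $C$ is the image of $\ell$, $D=C^\perp$, and $\tau(\ell(u))$ is the functional $\ell(u')\mapsto\beta(u,u')$ on $C$.

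If $\tau$ is local, then $\beta(u,u')=\sum_j(\tau_j\ell_j(u))\cdot\ell_j(u')$. Taking $u=(x,0)$ and $u'=(0,y)$, we get $A=\sum_jc_j\tau_ja_j$, whence $\tr A=\sum_j\tr(\tau_ja_jc_j)=0$. Thus, for $\tr A\neq0$, Proposition~\ref{p:twist} shows that $L(\psi_A)$ and $L(\psi_0)$ are not additively equivalent. The claim follows from (S1).
\end{proof}

\section{Configurations that do not lift modulo $p^2$}\label{s:C}

Fix $d\ge1$. A \emph{point} is a $d\times3d$ matrix of rank $d$ over $\F$, and a \emph{line} is a $3d\times d$ matrix of rank $d$. A \emph{configuration} consists of points $P_\alpha$, lines $\Lambda_i$ (repetitions are allowed), and a set of \emph{flags} $\alpha\sim i$, each satisfying $P_\alpha\Lambda_i=0$. A \emph{lift} of the configuration is a choice of matrices $\tilde P_\alpha$, $\tilde\Lambda_i$ over $\Z/p^2\Z$ that reduce to $P_\alpha$, $\Lambda_i$ and satisfy $\tilde P_\alpha\tilde\Lambda_i=0$ for all flags.

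The constructions in this section are of von Staudt's type. The failure of plane configurations to lift is familiar in algebraic geometry \cite{AZ}, and a relation of Weyl type was encoded in a matroid in \cite{KPY}.

\subsection{Coordinates}

For $d\times d$ matrices $a,b$ over $\F$ or over $\Z/p^2\Z$, define in block form the points
\[
 (a,b)=\begin{pmatrix}a&b&1\end{pmatrix},\qquad
 (a)=\begin{pmatrix}1&a&0\end{pmatrix},\qquad
 (\infty)=\begin{pmatrix}0&1&0\end{pmatrix}
\]
and the lines
\[
 [a,b]=\begin{pmatrix}a\\-1\\b\end{pmatrix},\qquad
 [a]=\begin{pmatrix}-1\\0\\a\end{pmatrix},\qquad
 [\infty]=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\]
Thus $[a,b]$ passes through $(a)$ and the points $(t,ta+b)$; $[a]$ passes through $(\infty)$ and the points $(a,t)$; and $[\infty]$ passes through $(\infty)$ and the points $(a)$. We call $(0)$, $(\infty)$, $(0,0)$, $(1,1)$ the \emph{frame}.

The notation $\Lambda=P\vee P'$ means that $\Lambda$ forms flags with $P$ and $P'$ and that the rows of $P$ and $P'$ together have rank $2d$. The notation $P=\Lambda\wedge\Lambda'$ is dual. To \emph{rescale} a lifted point (line) is to multiply it on the left (right) by a matrix congruent to $1$ modulo $p$. Rescaling takes lifts to lifts.

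\begin{proposition}\label{p:rigid}
{\rm 1)} Let $\Lambda=P\vee P'$, and let lifts of $P$ and $P'$ be given. Then a lift of $\Lambda$ annihilated by both exists and is unique up to rescaling. The dual statement holds for $P=\Lambda\wedge\Lambda'$.

{\rm 2)} If a configuration containing the frame has a lift, then it has one in which the frame is lifted to $(0)$, $(\infty)$, $(0,0)$, $(1,1)$.
\end{proposition}
\begin{proof}
1) The two lifted points define a surjection $(\Z/p^2\Z)^{3d}\to(\Z/p^2\Z)^{2d}$. Its kernel is a free direct summand of rank $d$ that reduces onto the column space of $\Lambda$. The required lifts are the bases of this kernel that reduce to the columns of $\Lambda$.

2) For $g\equiv1\pmod p$, the substitution $\tilde P\mapsto\tilde Pg^{-1}$, $\tilde\Lambda\mapsto g\tilde\Lambda$ takes lifts to lifts. Apply it with $g$ formed by the lifts of $(0)$, $(\infty)$, $(0,0)$. The lift of $(1,1)$ then has three blocks $u_1,u_2,u_3\equiv1$. Apply the substitution again with $g=\operatorname{diag}(u_1,u_2,u_3)$, and rescale the first three points.
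\end{proof}

\subsection{Two examples}

The first configuration computes $p$ from its binary digits.

\begin{proposition}\label{p:binary}
Let $k=\lfloor\log_2p\rfloor$. For $d=1$, there is a configuration with $2k+8$ points and $8k+25$ flags that has no lift.
\end{proposition}
\begin{proof}
Start with the frame and add, in this order,
\begin{align*}
 [\infty]&=(0)\vee(\infty), & [0]&=(\infty)\vee(0,0), & [1]&=(\infty)\vee(1,1),\\
 [0,1]&=(0)\vee(1,1), & [1,0]&=(0,0)\vee(1,1), & (1)&=[\infty]\wedge[1,0],\\
 (0,1)&=[0]\wedge[0,1], & [1,1]&=(1)\vee(0,1), & (1,2)&=[1]\wedge[1,1],\\
 [2,0]&=(0,0)\vee(1,2), & (2)&=[\infty]\wedge[2,0], & [2,1]&=(2)\vee(0,1).
\end{align*}
Put $t_r=\lfloor p/2^{k-r}\rfloor$, so that $t_0=1$, $t_k=p$, and $t_r=2t_{r-1}+\varepsilon_r$ with $\varepsilon_r\in\{0,1\}$. For $r=1,\dots,k$, add the new elements
\begin{align*}
 (t_{r-1},t_r)&=[t_{r-1}]\wedge[2,\varepsilon_r], & [0,t_r]&=(0)\vee(t_{r-1},t_r),\\
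 (t_r,t_r)&=[0,t_r]\wedge[1,0], & [t_r]&=(\infty)\vee(t_r,t_r).
\end{align*}
The rank conditions are immediate from the coordinates. Finally, declare $(0,0)$ and $[t_k]$ to be a flag, which is allowed since $t_k=0$ in $\F$.

Suppose that a lift exists. All displayed incidences hold over $\Z$. By Proposition~\ref{p:rigid} and induction along the construction, we may assume that every element is lifted to the element of the same name over $\Z/p^2\Z$. The last flag then says that $p=0$ in $\Z/p^2\Z$, a contradiction.
\end{proof}

The second configuration has bounded size, at the cost of a larger $d$.

\begin{proposition}\label{p:weyl}
For $d=p$, there is a configuration with $11$ points that has no lift.
\end{proposition}
\begin{proof}
Define $p\times p$ matrices by $Se_t=e_{t+1}$ and $Te_t=te_t$, $t\in\F$. Then $S$ is invertible and $TS=ST+S$. Start with the points $(0)$, $(\infty)$, $(0,0)$, $(1,S)$, $(1,T)$, the line $[1]$, which forms flags with $(\infty)$, $(1,S)$, $(1,T)$, and the line $[1,0]$, which forms a flag with $(0,0)$. For $R=S$ and for $R=T$, add
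\begin{align*}
 [0,R]&=(0)\vee(1,R), & [R,0]&=(0,0)\vee(1,R),\\
 (R,R)&=[0,R]\wedge[1,0], & [R]&=(\infty)\vee(R,R).
\end{align*}
Then add
\begin{align*}
 [\infty]&=(0)\vee(\infty), & [0]&=(\infty)\vee(0,0),\\
 (T,TS)&=[T]\wedge[S,0], & [0,TS]&=(0)\vee(T,TS),\\
 (0,S)&=[0]\wedge[0,S], & (T)&=[\infty]\wedge[T,0],\\
 [T,S]&=(T)\vee(0,S), & (S,ST+S)&=[S]\wedge[T,S].
\end{align*}
Finally, declare $(S,ST+S)$ and $[0,TS]$ to be a flag. There are $11$ points.

Suppose that a lift exists. By Proposition~\ref{p:rigid}, it extends to the auxiliary point $(1,1)=[1]\wedge[1,0]$, and we may assume that the frame and the lines $[1]$, $[1,0]$ are lifted to the elements of the same name. After rescaling, the lifts of $(1,S)$ and $(1,T)$ are $(1,\tilde S)$ and $(1,\tilde T)$ for some matrices $\tilde S$, $\tilde T$. The displayed incidences hold for arbitrary matrices. Hence, by Proposition~\ref{p:rigid}(1), the remaining lifts are, up to rescaling, given by the same formulas in $\tilde S$, $\tilde T$. The last flag yields $\tilde S^{-1}\tilde T\tilde S=\tilde T+1$. Taking traces, we get $p=0$ in $\Z/p^2\Z$, a contradiction.
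\end{proof}

Both configurations contain the points $(0)$, $(\infty)$, $(0,0)$, whose rows span $\F^{3d}$.

\section{Quadratic functions from configurations}\label{s:Q}

\begin{lemma}\label{l:Q}
Assume that a configuration has no lift. Then there are integer $d\times d$ matrices $M_{\alpha i}$, one for each flag, and a $3d\times3d$ matrix $A$ over $\F$ such that $\tr A\ne0$,
\begin{equation}\label{eq:bal}
 \sum_{i:\,\alpha\sim i}\Lambda_iM_{\alpha i}=0,\qquad
 \sum_{\alpha:\,\alpha\sim i}M_{\alpha i}P_\alpha=0\qquad\text{over }\F
\end{equation}
for every $\alpha$ and every $i$, respectively, and for all $x,y$
\begin{equation}\label{eq:main}
 \sum_{\alpha\sim i}|y\Lambda_i|\;M_{\alpha i}\;|P_\alpha x|\;\equiv\;p\cdot yAx\pmod{p^2}.
\end{equation}
\end{lemma}
\begin{proof}
Choose integer matrices $\hat P_\alpha$, $\hat\Lambda_i$ reducing to $P_\alpha$, $\Lambda_i$, and write $\hat P_\alpha\hat\Lambda_i=pR_{\alpha i}$ for each flag. The matrices $\hat P_\alpha+p\Pi_\alpha$, $\hat\Lambda_i+p\Gamma_i$ form a lift if and only if
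\[
 \Pi_\alpha\Lambda_i+P_\alpha\Gamma_i=-R_{\alpha i}\quad\text{over $\F$, for all }\alpha\sim i.
\]
This linear system has no solution. So some linear combination of its equations has zero left side and nonzero right side. In other words, there are integer matrices $M_{\alpha i}$ such that, modulo $p$,
\[
 \sum_{\alpha\sim i}\tr\bigl(M_{\alpha i}(\Pi_\alpha\Lambda_i+P_\alpha\Gamma_i)\bigr)=0\ \text{ for all }\Pi_\alpha,\Gamma_i,
 \qquad \sum_{\alpha\sim i}\tr(M_{\alpha i}R_{\alpha i})\ne0.
\]
The first condition is \eqref{eq:bal}. It implies that $\sum_{\alpha\sim i}\hat\Lambda_iM_{\alpha i}\hat P_\alpha=p\hat A$ for an integer matrix $\hat A$. Taking traces gives $\tr\hat A=\sum\tr(M_{\alpha i}R_{\alpha i})$. Let $A$ be the reduction of $\hat A$; then $\tr A\ne0$.

Now write $|P_\alpha x|=\hat P_\alpha|x|+p\xi_\alpha$ and $|y\Lambda_i|=|y|\hat\Lambda_i+p\eta_i$, where the carries $\xi_\alpha$, $\eta_i$ are integer vectors. Modulo $p^2$, the left side of \eqref{eq:main} equals
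\[
 p\,|y|\hat A|x|+p\sum_\alpha|y|\Bigl(\sum_{i:\,\alpha\sim i}\hat\Lambda_iM_{\alpha i}\Bigr)\xi_\alpha
 +p\sum_i\eta_i\Bigl(\sum_{\alpha:\,\alpha\sim i}M_{\alpha i}\hat P_\alpha\Bigr)|x|.
\]
By \eqref{eq:bal}, both expressions in parentheses are divisible by $p$.
\end{proof}

\begin{remark}
For $p=2$, take the Fano plane with all $21$ flags, $0$--$1$ representatives, and $M_{\alpha i}=1$. Condition \eqref{eq:bal} holds. Exactly nine flags have $\hat P_\alpha\hat\Lambda_i=2$, and the others have $\hat P_\alpha\hat\Lambda_i=0$. So $\tr\hat A=9$ is odd.
\end{remark}

In the next two sections, $K_\alpha$ denotes a $3d\times2d$ matrix whose columns form a basis of the kernel of $P_\alpha$. If $\alpha\sim i$, then $y\Lambda_i$ is a function of $yK_\alpha$. For both of our configurations, the rows $yK_\alpha$ together determine $y$.

\section{Isotopic additive codes}\label{s:A}

\begin{theorem}\label{th:codes}
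For every prime $p$, there are two additive codes of length $11$ over an alphabet of size $p^{3p}$ that are isotopic but not additively equivalent. Such codes also exist over an alphabet of size $p^3$, with length $2\lfloor\log_2p\rfloor+8$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:Q} to the configuration of Proposition~\ref{p:weyl} or~\ref{p:binary}, respectively. For a $3d\times3d$ matrix $B$, consider the code
\[
 C_B=\Bigl\{(yK_\alpha,\,w_\alpha)_\alpha\ \Big|\ y\in\F^{3d},\ w_\alpha\in\F^d,\ \sum_\alpha w_\alpha P_\alpha=yB\Bigr\},
\]
whose coordinates are indexed by the points. By \eqref{eq:bal}, the row
\[
 u_\alpha(y)=\frac1p\sum_{i:\,\alpha\sim i}|y\Lambda_i|\,M_{\alpha i}
\]
is integral, and it depends only on $yK_\alpha$. Dividing \eqref{eq:main} by $p$, we obtain $\sum_\alpha u_\alpha(y)P_\alpha=yA$ over $\F$. Hence the shears
\[
 (yK_\alpha,\,w_\alpha)\mapsto(yK_\alpha,\ w_\alpha+u_\alpha(y))
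\]
form an isotopy from $C_0$ onto $C_A$.

The code $C_A$ is the twist $N_\tau$ with $C=\{(yK_\alpha)_\alpha\}$ and $D=\{(w_\alpha)_\alpha\mid\sum w_\alpha P_\alpha=0\}$. Here $F/D$ is identified with $\F^{3d}$ by $w\mapsto\sum w_\alpha P_\alpha$, and $\tau$ sends $(yK_\alpha)_\alpha$ to $yA$. If $\tau$ were local, then $A=\sum_\alpha K_\alpha\tau_\alpha P_\alpha$ would have trace zero, since $P_\alpha K_\alpha=0$. By Proposition~\ref{p:twist}, $C_A$ is not additively equivalent to $C_0$.
\end{proof}

\section{Counterexamples to the LU--LC conjecture}\label{s:LU}

\subsection{Eleven parties}

\begin{theorem}\label{th:eleven}
For every prime $p$, there are two stabilizer states of $11$ parties, each holding $3p$ qudits of dimension $p$, that are LU-equivalent but not LC-equivalent.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:Q} to the configuration of Proposition~\ref{p:weyl}. To each point $\alpha$ assign a party and the map $\ell_\alpha(x,y)=(P_\alpha x,\,yK_\alpha)\in\F^{3p}$. It has the form required in Proposition~\ref{p:notLC}, with
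\[
 a_\alpha=\begin{pmatrix}P_\alpha\\0\end{pmatrix},\qquad c_\alpha=\begin{pmatrix}0&K_\alpha\end{pmatrix},\qquad a_\alpha c_\alpha=0,
\]
and $\ell$ is injective. So $\psi_0$ and $\psi_A$ are stabilizer states that are not LC-equivalent.

The integer $\sum_{i:\,\alpha\sim i}|y\Lambda_i|M_{\alpha i}|P_\alpha x|$ is a function $f_\alpha$ of $\ell_\alpha(x,y)$. Let $U_\alpha$ multiply $|v\rangle$ by $\exp(2\pi\sqrt{-1}\,f_\alpha(v)/p^2)$. By \eqref{eq:main}, $\bigotimes U_\alpha$ maps $\psi_0$ to $\psi_A$.
\end{proof}

\subsection{One qudit for each party}

\begin{proposition}\label{p:ridge}
Let $\lambda_0,\dots,\lambda_p$ be pairwise nonproportional nonzero linear forms on $\F^2$. Every function $\F^2\to\mathbb R$ can be written as $\sum_rg_r\circ\lambda_r$ with $g_r:\F\to\mathbb R$.
\end{proposition}
\begin{proof}
Fix $z_0\in\F^2$. The number of $r$ with $\lambda_r(z)=\lambda_r(z_0)$ is $p+1$ for $z=z_0$ and $1$ for all other $z$. Constants have the required form, hence so does the indicator of $z_0$.
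\end{proof}

\begin{theorem}\label{th:single}
For every prime $p$, there are two stabilizer states of $(p+1)(8\lfloor\log_2p\rfloor+25)$ parties, each holding one qudit of dimension $p$, that are LU-equivalent but not LC-equivalent.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:Q} to the configuration of Proposition~\ref{p:binary}. For each flag $\alpha\sim i$ and each $r\in\{0,\dots,p\}$, introduce one qudit with the linear form
\[
 \ell_{\alpha,i,r}(x,y)=\lambda_r(P_\alpha x,\ y\Lambda_i).
\]
This form equals $ax+yc$, where $a$ is a multiple of $P_\alpha$ and $c$ is a multiple of $\Lambda_i$. So $ac=0$. The forms determine $x$ and $y$, because the points $(0)$, $(\infty)$, $(0,0)$ are independent, the lines $[\infty]$, $[0]$, $[0,1]$ are independent, and each of them belongs to a flag. By Proposition~\ref{p:notLC}, $\psi_0$ and $\psi_A$ are not LC-equivalent.

By Proposition~\ref{p:ridge}, there are real functions $g_{\alpha,i,r}$ on $\F$ such that
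\[
 \frac{|y\Lambda_i|\,M_{\alpha i}\,|P_\alpha x|}{p^2}=\sum_{r=0}^pg_{\alpha,i,r}\bigl(\ell_{\alpha,i,r}(x,y)\bigr).
\]
On the qudit $(\alpha,i,r)$, multiply $|t\rangle$ by $\exp(2\pi\sqrt{-1}\,g_{\alpha,i,r}(t))$. By \eqref{eq:main}, these operators map $\psi_0$ to $\psi_A$.
\end{proof}

\section{The conjecture holds for at most $2p+1$ qudits}\label{s:pos}

In this section, $p$ is odd and each party holds one qudit. Let $\psi$ and $\psi'=(U_1\otimes\dots\otimes U_n)\psi$ be stabilizer states, with codes $L$ and $L'$. By (S2), $\dim L_I=\dim L'_I$ for every $I$. We first reduce to diagonal operators $U_j$. This part follows the arguments given for qubits in \cite{Rains,GV,ZCC}; see also \cite{CCCZC} for qudits.

\subsection{Reduction to monomial operators}

For a one-dimensional subspace $\mu$ of $\F^2$, let $\mathcal A_\mu$ be the span of the one-qudit operators $W(u)$, $u\in\mu$.

\begin{proposition}\label{p:masa}
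Assume that $L_{\{j\}}=0$ and $\dim L_{\{j,k\}}\le1$ for all $j,k$. Then every $U_j$ conjugates some $\mathcal A_\mu$ onto some $\mathcal A_{\mu'}$.
\end{proposition}
\begin{proof}
Choose a minimal set $I\ni j$ such that $L_I\ne L_{I\setminus\{j\}}$. It exists because the set of all parties has this property. The projection of $L_I$ to the $j$th coordinate has dimension $\delta=\dim L_I-\dim L_{I\setminus\{j\}}\in\{1,2\}$. The same $I$ and $\delta$ serve for $L'$.

Let $\delta=1$, and let $\mu$ be the projection. Then $\rho_I=\sum_{u\in\mu}W(u)\otimes B_u$. As $L_{\{j\}}=0$, distinct words of $L_I$ differ outside $j$, so the $B_u$ are linearly independent. Thus $\mathcal A_\mu$ is the span of all contractions of $\rho_I$ with operators on $I\setminus\{j\}$. The same holds for $\psi'$, and the claim follows.

Let $\delta=2$, and take any $k\in I\setminus\{j\}$. By minimality, $u_k=0$ implies $u_j=0$ for $u\in L_I$. So $u_j$ is a linear function of $u_k$, and this function is a bijection of $\F^2$ because $u_j$ takes $p^2$ values. Hence $\dim L_I=2$ and every coordinate projection of $L_I$ on $I$ is bijective. By the hypothesis, $|I|\ge3$. The contractions of $\rho_I$ with operators on $I\setminus\{j,k\}$ therefore fill the span of the $p^2$ operators $W(u_j)\otimes W(u_k)$, $u\in L_I$. The only product operators in this span are the multiples of these $p^2$ operators. The same holds for $\psi'$. Therefore $U_j$ is Clifford, which implies the claim.
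\end{proof}

\subsection{Diagonal operators}

The next lemma uses the known fact that polynomial phases of degree less than $p$ come from ordinary polynomials \cite{TZ}; we include the argument.

\begin{lemma}\label{l:diag}
Let $\ell_1,\dots,\ell_m$, $m\le2p+1$, be pairwise nonproportional nonzero linear forms on an $\F$-space $C$. Let $Q$ be a polynomial of degree at most $2$ on $C$, and assume that
\[
 \sum_jg_j(\ell_j(v))=Q(v)/p\quad\text{in }\mathbb R/\Z
\]
for some functions $g_j:\F\to\mathbb R/\Z$ with $g_j(0)=0$. Then $Q=\sum_j(\alpha_j\ell_j^2+\beta_j\ell_j)$ for some $\alpha_j,\beta_j\in\F$.
\end{lemma}
\begin{proof}
Fix $j$, and divide the other forms $\ell_k$ into classes according to the span of $\ell_j$ and $\ell_k$. Each class has at most $p$ members. List the forms class by class, and group them by their position modulo $p$. We get $p$ groups (possibly empty), each consisting of at most two forms from different classes. So $\ell_j$ is not in the span of any group. For the $r$th group, choose $h_r\in C$ on which the group vanishes and $\ell_j(h_r)=1$.

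Take successive differences of the given identity in the directions $h_1,\dots,h_p$. They annihilate all terms with $k\ne j$, and also $Q$, since $p\ge3$. Hence $\Delta^pg_j=0$, where $\Delta g(t)=g(t+1)-g(t)$. On functions on $\F$, we have
\[
 0=(1+\Delta)^p-1=\Delta^p+p\Delta\,(1+\Delta w(\Delta))
\]
for an integer polynomial $w$. Thus $p\Delta g_j=(-\Delta w(\Delta))\,p\Delta g_j$, and iterating $p$ times gives $p\Delta g_j=0$. So $pg_j=0$; that is, $g_j=G_j/p$ for a polynomial $G_j$ over $\F$ of degree at most $p-1$ without constant term.

Both sides of $\sum G_j(\ell_j)=Q$ have total degree at most $p-1$, so they are equal as formal polynomials. It remains to keep the terms of degree at most $2$.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{th:pos}
Let $p$ be an odd prime and $n\le2p+1$. Then LU-equivalent stabilizer states of $n$ qudits of dimension $p$ are LC-equivalent.
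\end{theorem}
\begin{proof}
We use induction on $n$. If both states have a tensor factor on the same nonempty set of parties and these factors are LC-equivalent, then we are done, since the complementary factors are LU-equivalent.

1) If $L_{\{j\}}\ne0$, both states have a one-qudit factor at $j$, and these factors are LC-equivalent by (S1). If there is no such $j$ but $\dim L_{\{j,k\}}=2$, both states have a factor on $\{j,k\}$ whose code is the graph of a linear map of determinant $-1$. Again, (S1) makes the factors LC-equivalent. So we may assume the hypothesis of Proposition~\ref{p:masa}.

After applying local Clifford operators to $\psi$ and $\psi'$, every $U_j$ normalizes the algebra of diagonal matrices. Then $U_j|t\rangle=e^{2\pi if_j(t)}|\pi_j(t)\rangle$ for a permutation $\pi_j$ of $\F$. By (S3) and after suitable translations,
\[
 \psi=\sum_{v\in C}\omega^{q(v)}|v\rangle,\qquad\psi'=\sum_{v\in C'}\omega^{q'(v)}|v\rangle,
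\]
where $C$, $C'$ are linear subspaces and $\pi_j(0)=0$ for all $j$. Adjusting scalars, we assume $f_j(0)=0$ and $q(0)=q'(0)=0$. Now $\pi=(\pi_j)_j$ maps $C$ onto $C'$, and
\begin{equation}\label{eq:phase}
 \frac{q'(\pi v)-q(v)}p=\sum_jf_j(v_j)\quad\text{in }\mathbb R/\Z,\qquad v\in C.
\end{equation}

2) Let us show that each $\pi_j$ may be assumed linear. No coordinate vanishes identically on $C$, as $L_{\{j\}}=0$. The projections of $C$ and $C'$ to any set of coordinates have equal size, so the same sets of coordinates are linearly dependent on $C$ and on $C'$.

Suppose that $j$ lies in a minimal dependent set of size at least $3$, with relations $\sum c_rv_r=0$ on $C$ and $\sum c'_rv_r=0$ on $C'$. Take two more members $k,l$ of this set, and set its remaining coordinates to zero. The functions $\sigma_r(t)=c'_r\pi_r(t/c_r)$ satisfy
\[
 \sigma_j(a)+\sigma_k(b)+\sigma_l(-a-b)=0\qquad\text{for all }a,b\in\F.
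\]
Substituting $b=0$ and $a=0$ shows that $\sigma_j(t)=\sigma_k(t)=-\sigma_l(-t)$. So $\sigma_j$ is additive, and $\pi_j$ is linear.

Otherwise, let $J$ be the set of coordinates proportional to $v_j$ on $C$. Then $C$ is the direct sum of a line supported on $J$ and a subspace supported outside $J$, and the same is true of $C'$. Write the words as $(t,z)$, where $t=v_j$ and $z$ is the part outside $J$. We have $q(t,z)=q(t,0)+q(0,z)+t\lambda(z)$ for a linear form $\lambda$, and similarly $q'$ defines $\lambda'$. Subtracting \eqref{eq:phase} at $(t,0)$ and at $(0,z)$ from \eqref{eq:phase} at $(t,z)$, we get
\[
 \pi_j(t)\,\lambda'(\pi z)=t\,\lambda(z).
\]
If $\lambda\ne0$, then $\pi_j$ is linear. If $\lambda=0$, then $\lambda'=0$. In this case, both states have a factor on $J$ that is LC-equivalent to $\sum_t|t,\dots,t\rangle$, and the induction hypothesis applies.

3) Linear permutations are Clifford, so we may assume that all $\pi_j$ are identical maps and $C=C'$. Collect the terms of \eqref{eq:phase} that belong to proportional coordinates, and apply Lemma~\ref{l:diag}. It gives $q'-q=\sum_j(\alpha_jv_j^2+\beta_jv_j)$ on $C$. The Clifford operators $|t\rangle\mapsto\omega^{\alpha_jt^2+\beta_jt}|t\rangle$ now map $\psi$ to $\psi'$.
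\end{proof}

Denote by $n(p)$ the least number of qudits of dimension $p$, one for each party, for which the LU--LC conjecture fails. Theorems~\ref{th:single} and~\ref{th:pos} give the following.

\begin{corollary}\label{c:size}
For every odd prime $p$,
\[
 2p+2\le n(p)\le(p+1)(8\lfloor\log_2p\rfloor+25).
\]
In particular, $n(p)=p^{1+o(1)}$.
\end{corollary}

\section{Conclusion: open problems}

We have not determined the exact order of $n(p)$: the bounds of Corollary~\ref{c:size} differ by a logarithmic factor. By the proof of Theorem~\ref{th:single}, smaller configurations without a lift would improve the upper bound. Does $n(p)/p$ tend to infinity? The value of $n(3)$ is also of interest.

When the parties may hold any number of qudits, the least number of parties in a counterexample lies between $4$ and $11$. It is natural to ask whether four parties can suffice and whether the answer depends on $p$. The least length of isotopic additive codes that are not additively equivalent is likewise unknown.

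Finally, all our examples use an obstruction modulo $p^2$. For qubits, the equivalences obtained from higher and higher roots of unity form a strict hierarchy \cite{CP}. One can ask whether configurations that lift modulo $p^r$ but not modulo $p^{r+1}$ produce such a hierarchy for every $p$.

\end{document}
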